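# Conjugacy of isometries over global fields

Claude

*Autonomous unpublished manuscript*

**Abstract :** We determine the isometries of a quadratic space over a global field of characteristic $\neq 2$ whose similarity class meets the orthogonal group in a single conjugacy class. For every other isometry, the number of such classes is infinite.

## Introduction

Milnor proved that two isometries of a quadratic space over a local field of characteristic $\neq 2$ are conjugate if they have the same irreducible minimal polynomial [M, 2.1]; this had been conjectured by Levine. Let us call an isometry $t$ of a quadratic space $(V,q)$ *rigid* if every element of $O(q)$ conjugate to $t$ in ${\rm GL}(V)$ is conjugate to $t$ in $O(q)$. The problem of finding all rigid isometries is posed by Xu and Zhang [XZ, Question 1.1], who solve it over non-archimedean local fields, and by Zhu [Z, Problem 1], who solves it over $\mathbf R$. Over global fields, earlier work concerns the existence of isometries [B2] and, for number fields, the Hasse principle for the conjugacy of two given isometries [A].

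Here we solve the problem over all global fields of characteristic $\neq 2$, with no semisimplicity or separability assumption (see Theorem 3.1.1). Over an arbitrary infinite finitely generated field of characteristic $\neq 2$, we determine the elementary divisors that force an isometry to be rigid (see Theorem 4.1.1).

The answer involves a class of polynomials related to the exceptional permutation groups of [FGS]. We say that an irreducible symmetric polynomial is *exceptional* if no element of its Galois group sends two roots $\alpha$ and $\beta\neq\alpha^{\pm1}$ to their inverses. In Milnor's setting, our results read as follows.

**Theorem.** *Let $k$ be an infinite finitely generated field of characteristic $\neq 2$, and let $p\in k[X]$ be irreducible and symmetric* (cf. 1.2).

(i) *If $p$ is exceptional, then any two isometries of a quadratic space over $k$ with minimal polynomial $p$ are conjugate.*

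(ii) *If $p$ is not exceptional, then some quadratic space over $k$ has infinitely many conjugacy classes of isometries with characteristic polynomial $p$. If $k$ is global, then every quadratic space having an isometry with minimal polynomial $p$ has infinitely many conjugacy classes of them.*

Exceptional polynomials of degree $m$ exist if and only if $m\equiv 2 \pmod 4$ (see §5).

## § 1. Forms, transfers and invariants of isometries

Throughout, $k$ is a field of characteristic $\neq 2$, and all forms are non-degenerate.

### 1.1. Hermitian forms and their transfers

We write $q\sim q'$ if the quadratic spaces $q$ and $q'$ are Witt equivalent. Let $F/k$ be a separable extension of degree $n$, let $K=F(\sqrt\delta)$ be a quadratic field extension, and set $d={\rm N}_{F/k}(\delta)$.

A hermitian form $h$ over $K/F$ has a diagonalization $\langle a_1,\dots,a_m\rangle$ with $a_i\in F^\times$. Its determinant is the class of $a_1\cdots a_m$ in $F^\times/{\rm N}_{K/F}(K^\times)$. The map $x\mapsto h(x,x)$ defines the quadratic space
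$$q_h\simeq\langle 1,-\delta\rangle\otimes\langle a_1,\dots,a_m\rangle$$
over $F$, and by Jacobson's theorem $q_h$ determines $h$ up to isomorphism [Sch, 10.1.1]. Set
$$T(h)={\rm Tr}_{F/k}(q_h).$$

**Lemma 1.1.1.** *The determinant of $T(h)$ depends only on $K/F$ and on the rank of $h$.*

**Proof.** We have $\det {\rm Tr}_{F/k}\langle a\rangle={\rm N}_{F/k}(a)\det{\rm Tr}_{F/k}\langle 1\rangle$. Hence $\det T(h)={\rm N}_{F/k}(-\delta)^m$ modulo squares.

**Lemma 1.1.2.** *Let $z\in F^\times$ be such that $y=\delta z^2$ generates $F$ over $k$. Let $f$ be the minimal polynomial of $y$, and set $a_z=(-1)^{n-1}f'(y)$. Then $T(\langle a_z\rangle)\sim\langle 1,-d\rangle$.*

**Proof.** By Euler's formulas, obtained from the partial fraction expansion of $1/f$, the trace of $y^i/f'(y)$ is $0$ for $0\le i\le n-2$, is $1$ for $i=n-1$, and is $(-1)^{n-1}/{\rm N}_{F/k}(y)$ for $i=-1$.

In the basis $1,y,\dots,y^{n-1}$, the Gram matrix of $\varphi={\rm Tr}_{F/k}\langle 1/f'(y)\rangle$ has ones on the antidiagonal and zeros above it. Hence $\varphi\sim\langle1\rangle$ if $n$ is odd, and $\varphi\sim 0$ if $n$ is even.

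For $\psi={\rm Tr}_{F/k}\langle y^{-1}/f'(y)\rangle$, the vector $1$ is orthogonal to $y,\dots,y^{n-1}$, and the Gram matrix of these $n-1$ vectors has the same shape as before. Hence $\psi\sim\langle d\rangle$ if $n$ is odd, and $\psi\sim\langle -d,1\rangle$ if $n$ is even.

The lemma follows, since $T(\langle a_z\rangle)\simeq(-1)^{n-1}(\varphi\oplus-\psi)$.

The condition on $z$ is Zariski open and non-empty, so such elements exist if $k$ is infinite.

### 1.2. Blocks

A monic polynomial $p$ of degree $2n\ge2$ is *symmetric* if $p(X)=X^{2n}p(X^{-1})$. Suppose that $p$ is also irreducible. Write $p(X)=p_0(X^e)$, where $p_0$ is separable and $e$ is $1$ or a power of the characteristic. Then $e$ is odd, and $p_0$ is irreducible and symmetric. Let $K_p=k[X]/(p_0)$, and let $F_p$ be the fixed field of the involution $X\mapsto X^{-1}$. We apply the notation of 1.1 to $K_p/F_p$, and write $d_p$ for $d$.

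Let $t$ be an isometry of a quadratic space $(V,q)$, and let $p^l$ be an elementary divisor of $t$, with $p$ monic and irreducible. The pair $(p,l)$ is called

- a *hermitian block* if $p$ is symmetric; it is *odd* or *even* according to the parity of $l$;
- a *quadratic block* if $p=X\pm1$ and $l$ is odd.

Let $I$ be the set of hermitian and quadratic blocks of $t$. For $i=(p,l)\in I$, let $m_i$ be the multiplicity of the elementary divisor $p^l$.

A *family* is a collection $x=(x_i)_{i\in I}$ of isomorphism classes of forms. Here $x_i$ is a hermitian form of rank $m_i$ over $K_p/F_p$ if $i=(p,l)$ is hermitian, and a quadratic space of dimension $m_i$ over $k$ if $i$ is quadratic. Set
$$Q(x)=\bigoplus_{i\ {\rm odd\ hermitian}}T(x_i)\ \oplus\bigoplus_{i\ {\rm quadratic}}x_i .$$

The next result is Milnor's classification [M, §3]. See also [XZ, §3] for the realization of prescribed invariants and the computation of the Witt class.

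**Proposition 1.2.1.** *The isomorphism classes of pairs $(q',t')$, where $t'$ is an isometry of $q'$ with the same elementary divisors as $t$, are in bijection with the families. If $(q',t')$ corresponds to $x$, then $q'\sim Q(x)$.*

**Proof.** We recall the construction, in order to fix normalizations and to include inseparable polynomials. Let $k[X,X^{-1}]$ act through $t'$. The space is the orthogonal sum of

- modules $V_{p,l}$, free over $k[X]/(p^l)$, where $p$ is symmetric or equal to $X\pm1$, and
- a part belonging to the other irreducible polynomials.

The latter part, and the modules $V_{X\pm1,l}$ with $l$ even, are hyperbolic and are determined by their module structure.

Let $(p,l)$ be a block. Set $\pi=X^{-\deg(p)/2}p$ in the hermitian case, and $\pi=X-X^{-1}$ in the quadratic case. The form $q'(\pi^{l-1}u,u')$ on $V_{p,l}/\pi V_{p,l}$ is symmetric and $X$-invariant. It is an invariant of $(q',t')$, it determines $V_{p,l}$ with its form, and it can be prescribed arbitrarily. This is the reduction of hermitian forms over $k[X]/(p^l)$ modulo the nilpotent radical, and does not use separability.

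The submodule $\pi^jV_{p,l}$, with $j=\lceil l/2\rceil$, is totally isotropic. If $l$ is even, it is its own orthogonal. If $l$ is odd, its orthogonal is $\pi^{j-1}V_{p,l}$, and the quotient carries the above form, multiplied by $(-1)^{j-1}$ in the quadratic case. For a quadratic block we let $x_i$ be the form on this quotient.

For a hermitian block, let $K'=k[X]/(p)$, with fixed field $F'$. Then $F'/F_p$ is simple and purely inseparable of odd degree $e$, and $K'=K_p\otimes_{F_p}F'$. By [Sch, 2.5.8], there is an $F_p$-linear form $s:F'\to F_p$ with $s_*\langle1\rangle\sim\langle1\rangle$; we take $s={\rm id}$ if $e=1$. The form on $V_{p,l}/\pi V_{p,l}$ equals $({\rm Tr}_{F_p/k}\circ s)_*(q_{h'})$ for a unique hermitian form $h'$ over $K'/F'$.

As $\langle a\rangle\simeq\langle a^e\rangle$, the form $h'$ is extended from a hermitian form $h$ over $K_p/F_p$. Frobenius reciprocity gives $s_*(q_{h'})\sim q_h$. Hence $h$ is unique up to isomorphism, and the form on $V_{p,l}/\pi V_{p,l}$ is Witt equivalent to $T(h)$. We set $x_i=h$.

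Let $\mathcal C(t)$ be the set of conjugacy classes of $O(q)$ contained in the ${\rm GL}(V)$-conjugacy class of $t$. Witt equivalent spaces of equal dimension are isomorphic, so we obtain

**Corollary 1.2.2.** *The set $\mathcal C(t)$ is in bijection with the set of families $x$ such that $Q(x)\sim q$.*

## § 2. Exceptional polynomials

### 2.1. Galois groups

Let $p$ be irreducible and symmetric, and let $G$ be its Galois group. The roots of $p$ come in *pairs* $\{\alpha,\alpha^{-1}\}$, which are permuted transitively by $G$. We say that $g\in G$ *inverts* such a pair if $g(\alpha)=\alpha^{-1}$.

**Definition.** The polynomial $p$ is *exceptional* if every element of $G$ inverts at most one pair.

The roots of $p$ and $p_0$ correspond under $\alpha\mapsto\alpha^e$, compatibly with $G$ and with inversion. Hence $p$ is exceptional if and only if $p_0$ is.

**Proposition 2.1.1.** *Suppose that $p$ is separable of degree $2n$, and write $K=K_p$, $F=F_p$. The following are equivalent :*

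(i) *The polynomial $p$ is exceptional.*

(ii) *Over $F$, the polynomial $p$ has exactly one symmetric irreducible factor.*

(iii) *We have $K=F(\sqrt{c})$ for some $c\in k^\times$, and every element of $G$ that moves $\sqrt c$ stabilizes exactly one pair.*

*If these conditions hold, then $n$ is odd, $K=F(\sqrt{d_p})$, and an element of $G$ inverts a pair if and only if it moves $\sqrt{d_p}$. Moreover, $p$ has at most one symmetric irreducible factor over any extension of $k$.*

**Proof.** Let $U$ be the stabilizer of a pair $\{\alpha,\alpha^{-1}\}$, let $U_0$ be the stabilizer of $\alpha$, and let $\varepsilon$ be the character of $U$ with kernel $U_0$. Consider the virtual character
$$\theta={\rm Ind}_U^G(1-\varepsilon).$$
Its value at $g$ is twice the number of pairs inverted by $g$. We have $\theta(1)=0$ and $(\theta,1)_G=1$. Since $\theta^2\ge2\theta$, we get $(\theta,\theta)_G\ge2$, with equality if and only if $p$ is exceptional.

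For a subgroup $D$ of $G$, let $\nu(D)$ be the number of $D$-orbits of roots that are stable under inversion. This is the number of symmetric irreducible factors of $p$ over a field over which its Galois group is $D$. Now $\theta$ is twice the permutation character on the pairs, minus the permutation character on the roots. Counting orbits gives $\nu(D)=(\theta,1)_D$. By Frobenius reciprocity,
$$(\theta,\theta)_G=(\theta,1-\varepsilon)_U=2\nu(U)-\nu(U_0).$$
Condition (ii) says that $\nu(U)=1$, so it implies (i).

Assume (i). From $(\theta,\theta)_G=2$, $(\theta,1)_G=1$ and $\theta(1)=0$, we obtain $\theta=1-\chi$, where $\chi$ is a non-trivial character of degree $1$. Its values are $\pm1$, and $\chi(g)=-1$ exactly when $g$ inverts a pair. Thus $\nu(D)=(1-\chi,1)_D\le1$ for all $D$. As $\nu(U)\geq 1$, this proves (ii), and also the last assertion.

The character $\chi$ equals $-1$ on $U\setminus U_0$, hence it restricts to $\varepsilon$ on $U$. Therefore $K=F(\sqrt c)$, where $k(\sqrt c)$ is the fixed field of $\ker\chi$. An element that moves $\sqrt c$ inverts each pair that it stabilizes, so it stabilizes exactly one. This proves (iii).

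Conversely, assume (iii). An element that inverts a pair moves $\sqrt c$, so it stabilizes no other pair. Hence (i) holds.

Finally, choose $g$ of $2$-power order with $\chi(g)=-1$. It stabilizes exactly one of the $n$ pairs, so $n$ is odd. It follows that $d_p=c^n=c$ modulo squares.

Condition (iii) says that $G$ and its subgroup $\ker\chi$ act on the pairs as an exceptional pair of groups in the sense of [FGS]. The character argument is the classical one used for the theorems of Frobenius and Wielandt on normal subgroups (cf. [W]).

### 2.2. Sufficient conditions

**Proposition 2.2.1.** *Let $p$ be exceptional, and let $h,h'$ be hermitian forms over $K_p/F_p$. If $T(h)\simeq T(h')$, then $h\simeq h'$.*

**Proof.** Write $F=F_p$ and $K_p=F(\sqrt\delta)$. We have $F\otimes_kF=F\times F_2\times\dots\times F_r$, where the $F_j$ are fields and the first projection is the multiplication map.

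The factors in which $\delta\otimes1$ is not a square correspond to the symmetric irreducible factors of $p_0$ over $F$. By Proposition 2.1.1 (ii), $\delta\otimes 1$ is a square in $F_2,\dots,F_r$, so $q_h$ becomes hyperbolic over these fields. Therefore
$$T(h)\otimes_kF\ \simeq\ q_h\oplus\bigoplus_{j\ge2}{\rm Tr}_{F_j/F}(q_h\otimes F_j)\ \sim\ q_h .$$
The same holds for $h'$. Hence $q_h\simeq q_{h'}$, and Jacobson's theorem applies.

We shall consider two conditions on an isometry $t$.

**(A)** *There is no hermitian block, and there is at most one quadratic block.*

**(B)** *There is exactly one hermitian block $(p,l)$; it is odd, and $p$ is exceptional. There is at most one quadratic block, and if there is one, its form is one-dimensional or a hyperbolic plane.*

**Proposition 2.2.2.** *If $t$ satisfies* (A) *or* (B), *then $t$ is rigid over $k$ and over every extension field of $k$.*

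**Proof.** Let $x$ be the family of $t$, and let $x'$ be a family with $Q(x')\sim Q(x)$. Comparing dimensions gives $Q(x')\simeq Q(x)$. Under (A), this says that $x'=x$.

Under (B), it reads $T(h')\oplus b'\simeq T(h)\oplus b$, where $b$ and $b'$ may be zero. By Lemma 1.1.1 we have $\det b'=\det b$, and the assumption on $b$ gives $b'\simeq b$. Witt cancellation and Proposition 2.2.1 now give $h'\simeq h$. By Corollary 1.2.2, $t$ is rigid.

Let $k'$ be an extension of $k$. Condition (A) is preserved, and the form of a quadratic block is replaced by its extension to $k'$. Under (B), Proposition 2.1.1 shows that $p$ has at most one symmetric irreducible factor over $k'$. Such a factor is exceptional by definition, and its multiplicity in $p$ divides $e$, hence is odd. So (A) or (B) holds over $k'$.

### 2.3. Valuations

**Lemma 2.3.1.** *Suppose that $k$ is infinite and finitely generated. Let $L/k$ be a finite Galois extension, let $g\in{\rm Gal}(L/k)$, and let $Z\subset L^\times$ be finite. There is a discrete valuation of $L$, unramified over $k$, whose decomposition group is generated by $g$, and for which $2$ and the elements of $Z$ are units.*

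**Proof.** Choose a regular domain $A$ of finite type over $\mathbf Z$, with fraction field $k$, such that its integral closure $B$ in $L$ is finite étale over $A$ and $Z\cup\{2\}\subset B^\times$. We have $\dim A\ge1$, since $k$ is infinite. By Chebotarev's theorem for schemes [Se, Theorem 7], $g$ is the Frobenius element of some maximal ideal $\mathfrak M$ of $B$.

Take the $\mathfrak M$-adic order valuation of the regular local ring $B_{\mathfrak M}$. Its stabilizer is that of $\mathfrak M$, namely $\langle g\rangle$. Its residue field contains $B/\mathfrak M$, on which $\langle g\rangle$ acts faithfully, so its inertia group is trivial.

We say that the restriction $v$ of such a valuation to $k$ *belongs to $g$*. If $k$ is global, infinitely many finite places belong to $g$.

Suppose that $L$ contains the roots of $p_0$ and that $g$ inverts the pair $\{\alpha,\alpha^{-1}\}$. Then $\alpha+\alpha^{-1}$ lies in the completion $k_v$. This defines an embedding $F_p\to k_v$, hence an extension $w$ of $v$ to $F_p$ with completion $k_v$. We call $w$ the valuation *attached* to the pair. It has the following properties.

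- Distinct pairs give distinct valuations.
- The completion of $K_p$ at $w$ is the unique quadratic extension of $k_v$ contained in the completion of $L$.
- This extension is unramified, so norms from $K_p$ have even valuation at $w$.

A group is not the union of two proper subgroups. Hence, for any two non-squares of $k$, some automorphism moves the square roots of both. We shall use this together with the description of inverting elements in Proposition 2.1.1.

## § 3. Rigid isometries over global fields

In this section $k$ is a global field.

### 3.1. The criterion

**Theorem 3.1.1.** *An isometry $t$ of a quadratic space over $k$ is rigid if and only if it satisfies* (A) *or* (B). *If it is not rigid, then $\mathcal C(t)$ is infinite.*

**Corollary 3.1.2.** *The following are equivalent :*

(i) *$t$ is rigid over $k$;*

(ii) *$t$ is rigid over every extension field of $k$;*

(iii) *$t$ is rigid over almost all completions of $k$.*

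Both are proved in 3.3. We change two Hasse invariants at the same place, so that the changes cancel in the orthogonal sum. This device is used by Bayer-Fluckiger in [B1, §3] to prove the existence of embeddings of tori.

### 3.2. Changing local invariants

**Lemma 3.2.1.** *Let $h$ be a non-zero hermitian form over $K/F$, as in* 1.1. *Let $\Sigma$ be a finite set of finite places of $F$, of even cardinality. Assume that each $w\in\Sigma$ is non-split in $K$ and satisfies $F_w=k_v$, where $v$ is the place below $w$. Then there is a hermitian form $h^\Sigma$, of the same rank as $h$, such that*

(i) *$h^\Sigma$ and $h$ are isomorphic at a place $w$ if and only if $w\notin\Sigma$;*

(ii) *$T(h^\Sigma)$ and $T(h)$ have the same determinant and signatures, and their Hasse invariants differ at a finite place $v$ if and only if $\Sigma$ contains an odd number of places above $v$.*

**Proof.** By [O'M, 71:19 and 71:19a], there is $c\in F^\times$ such that the quaternion algebra $(c,\delta)$ is ramified exactly at $\Sigma$. Write $h=\langle a\rangle\oplus h_0$, and set $h^\Sigma=\langle ca\rangle\oplus h_0$. Outside $\Sigma$ the element $c$ is a local norm, and at the places of $\Sigma$ the determinant changes. This proves (i).

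Over $k_v$, the space $T(h)$ is the orthogonal sum of the spaces ${\rm Tr}_{F_w/k_v}(q_h)$ for $w\mid v$. Only the terms with $w\in\Sigma$ change. In each of them $a\langle1,-\delta\rangle$ is replaced by $ca\langle1,-\delta\rangle$. This keeps the determinant and changes the Hasse invariant by the non-trivial class $(c,\delta)_w$, which gives (ii).

**Lemma 3.2.2.** *Let $b$ be a quadratic space of dimension $\ge2$ over $k$. Let $S$ be a finite set of finite places, of even cardinality, at none of which $b$ is a hyperbolic plane. There is a quadratic space $b^S$ with the dimension, determinant and signatures of $b$, whose Hasse invariant differs from that of $b$ exactly at the places of $S$.*

**Proof.** Over a non-archimedean local field, both Hasse invariants occur for a given dimension $\ge2$ and a given determinant, except in dimension $2$ and determinant $-1$ [O'M, §63]. As $|S|$ is even, the prescribed local spaces come from a global one by [O'M, 72:1].

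### 3.3. Proof of the criterion

**Proof of Theorem 3.1.1.** By Proposition 2.2.2, it suffices to show that $\mathcal C(t)$ is infinite when $t$ satisfies neither (A) nor (B). In that situation, at least one of the following occurs :

1. there is an even hermitian block;
2. there is an odd hermitian block whose polynomial is not exceptional;
3. there are two odd hermitian blocks, with exceptional polynomials (possibly equal);
4. there is an odd hermitian block with exceptional polynomial, and a quadratic block whose form has dimension $\ge2$ and is not a hyperbolic plane;
5. there are two quadratic blocks.

Let $x$ be the family of $t$. By Corollary 1.2.2, we must find infinitely many families $x'$ with $Q(x')\simeq Q(x)$.

In Cases 1 to 4, we choose an element $g$ of a suitable finite Galois group over $k$, and let $P$ be the infinite set of places belonging to $g$. For each finite subset $S\subset P$ of even cardinality, we define a family $x^S$ by changing one or two members of $x$.

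**Case 1.** Let $h$ be the form of the even block. Choose $g$ inverting a pair of roots of its polynomial, and let $w_v$ be the attached place above $v\in P$. Replace $h$ by $h^\Sigma$, where $\Sigma=\{w_v : v\in S\}$. This does not affect $Q(x)$.

**Case 2.** Let $h$ be the form of the block. Choose $g$ inverting two pairs, and let $w_v\neq w_v'$ be the attached places. Replace $h$ by $h^\Sigma$, where $\Sigma=\{w_v,w'_v : v\in S\}$.

**Case 3.** Let $p_1,p_2$ be the polynomials and $h_1,h_2$ the forms. Choose $g$ moving both $\sqrt{d_{p_1}}$ and $\sqrt{d_{p_2}}$. By Proposition 2.1.1, it inverts a pair of roots of each $p_j$; let $w_{j,v}$ be the attached place. For $j=1,2$, replace $h_j$ by $h_j^{\Sigma_j}$, where $\Sigma_j=\{w_{j,v}: v\in S\}$.

**Case 4.** Let $p$ and $h$ belong to the hermitian block, and let $b$ be the form of the quadratic block. Choose $g$ moving $\sqrt{d_p}$. If $\dim b=2$, then $-\det b$ is not a square, and we also require $g$ to move $\sqrt{-\det b}$. Then $g$ inverts a pair of roots of $p$, with attached places $w_v$, and $b$ is not a hyperbolic plane at any $v\in P$. Replace $h$ by $h^\Sigma$, where $\Sigma=\{w_v: v\in S\}$, and replace $b$ by $b^S$.

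In Cases 2, 3 and 4, the spaces $Q(x^S)$ and $Q(x)$ have the same dimension, determinant and signatures. The Hasse invariant has been changed twice at each $v\in S$, and not at all elsewhere. Hence $Q(x^S)\simeq Q(x)$ by the Hasse–Minkowski theorem.

In all four cases, Lemma 3.2.1 (i) shows that $S$ is the set of places of $k$ at which $x^S$ and $x$ differ. The families $x^S$ are therefore pairwise distinct.

**Case 5.** Write the two forms as $\langle a_1\rangle\oplus b_1$ and $\langle a_2\rangle\oplus b_2$. If $c\in k^\times$ is represented by $\langle 1,a_1a_2\rangle$, then $\langle ca_1,ca_2\rangle\simeq\langle a_1,a_2\rangle$. So replacing $a_1,a_2$ by $ca_1,ca_2$ preserves $Q(x)$, and multiplies the determinant of the first form by $c$.

Let $P$ be the infinite set of finite places at which $-a_1a_2$ is a square. For each $v\in P$, density of $k$ in $k_v$ allows us to choose $c$ with odd valuation at $v$. Thus $c$ takes infinitely many values modulo squares, and the theorem is proved.

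**Proof of Corollary 3.1.2.** By the theorem and Proposition 2.2.2, (i) implies (ii). Clearly (ii) implies (iii).

Suppose that $t$ is not rigid. For each $v$ in the infinite set $P$, the above proof gives an isometry $t'$ of $q$, similar to $t$, whose family differs from that of $t$ at $v$. The construction of the forms $x_i$ in Proposition 1.2.1 commutes with tensoring with $k_v$. Hence $t$ and $t'$ are not conjugate over $k_v$, and (iii) fails.

## § 4. Finitely generated fields

### 4.1. Elementary divisors that force rigidity

Over a finitely generated field the Hasse–Minkowski theorem is no longer available, and we use the explicit forms of Lemma 1.1.2 instead. The result concerns all isometries with given elementary divisors, the quadratic space being allowed to vary.

**Theorem 4.1.1.** *Let $k$ be infinite and finitely generated, and let $t$ be an isometry of a quadratic space over $k$. The following are equivalent :*

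(i) *Every isometry of a quadratic space over $k$ with the same elementary divisors as $t$ is rigid.*

(ii) *Either $t$ satisfies* (A), *or it satisfies* (B) *and has no quadratic block of multiplicity $2$.*

*If these conditions fail, some quadratic space over $k$ has infinitely many conjugacy classes of isometries with the elementary divisors of $t$.*

**Proof.** Condition (ii) depends only on the elementary divisors, so it implies (i) by Proposition 2.2.2.

Suppose that (ii) fails. Then one of the five cases of 3.3 occurs, where in Case 4 we now only ask that the quadratic block have multiplicity $\ge2$. By Proposition 1.2.1, it suffices to find infinitely many families $x$ for which the spaces $Q(x)$ are all Witt equivalent. We specify one or two diagonal coefficients in the blocks concerned, and take all other coefficients equal to $1$.

In Cases 1 to 4, the first coefficient of a hermitian block $(p,l)$ will run through a set $Y\subset F_p^\times$. The resulting forms are distinguished by their determinants, so we need $Y$ to be infinite modulo norms from $K_p$. For this it is enough to find $g$, inverting a given pair of roots, with the following property :

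$(*)$ *for every valuation belonging to $g$, some element of $Y$ has odd valuation at the attached valuation $w$.*

Indeed, by Lemma 2.3.1 any finite number of elements of $Y$, together with their conjugates, can be made units. Property $(*)$ then provides a new class modulo norms.

**Case 1.** Take $Y=F_p^\times$, and any $g$ inverting a pair. The block does not contribute to $Q(x)$, and $(*)$ is clear.

**Case 2.** Write $F=F_p$, and let $Y$ be the set of elements $a_z$ of Lemma 1.1.2. By that lemma, the Witt class of $Q(x)$ does not depend on $z$. Choose $g$ inverting two pairs. Let $v$ belong to $g$, with uniformizer $\varpi$. Then
$$F\otimes_kk_v=k_v\times k_v\times E,\qquad \delta=(\delta_1,\delta_2,\delta_3),$$
where the first two factors correspond to the two attached valuations $w,w'$. By 2.3, $\delta_1$ and $\delta_2$ define the same quadratic extension of $k_v$, so $\delta_1/\delta_2$ is a square.

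Choose $z_3\in E^\times$ such that the characteristic polynomial $r$ of $\delta_3z_3^2$ over $k_v$ is separable and $r(\delta_1)\neq0$. These are non-empty Zariski open conditions; if $E=0$, then $r=1$. For $j\ge1$, choose $z_2\in k_v$ with $\delta_2z_2^2=\delta_1(1+\varpi^j)^2$, and set $z=(1,z_2,z_3)$. The characteristic polynomial of $y=\delta z^2$ is
$$f=(X-\delta_1)\,\bigl(X-\delta_1(1+\varpi^j)^2\bigr)\,r .$$
It is separable for large $j$, and the first component of $f'(y)$ is
$$-\delta_1\,\varpi^j\,(2+\varpi^j)\,r(\delta_1).$$
As $2$ is a unit, we can choose a large $j$ for which this has odd valuation. Both properties persist when $z$ is replaced by a sufficiently close element of $F$. For that element, $y$ generates $F$ and $w(a_z)$ is odd. This proves $(*)$.

**Cases 3 and 4.** Let $p$ be the polynomial of the first hermitian block, and set $d_1=d_p$. By Lemma 1.1.2, there is $a\in F_p^\times$ with $T(\langle a\rangle)\sim\langle1,-d_1\rangle$. For $c\in k^\times$, give this block the coefficient $ca$.

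In Case 3, let $p'$ be the polynomial of the second block, and set $d_2=d_{p'}$. Choose $a'$ with $T(\langle a'\rangle)\sim\langle1,-d_2\rangle$, and give that block the coefficient $-ca'$. In Case 4, set $d_2=d_1$, and give the quadratic block the two coefficients $-c$ and $cd_2$.

In both cases, these coefficients contribute to $Q(x)$ the Witt class of
$$c\langle1,-d_1\rangle\oplus -c\langle1,-d_2\rangle\ \sim\ -cd_1\langle1,-d_1d_2\rangle .$$
This class is constant when $c$ runs through the non-zero values of $\langle1,-d_1d_2\rangle$. Let $Y$ be the corresponding set of elements $ca$.

Choose $g$ moving $\sqrt{d_1}$ and $\sqrt{d_2}$; it inverts a pair of roots of $p$. If $v$ belongs to $g$, then $d_1d_2$ is a square in $k_v$. Hence $v(c)$ takes both parities, and $(*)$ holds.

**Case 5.** Give the two quadratic blocks the coefficients $c$ and $-c$, with $c\in k^\times$. The Witt class of $Q(x)$ is constant, and $k^\times/k^{\times2}$ is infinite by Lemma 2.3.1. This completes the proof.

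An isometry whose minimal polynomial $p$ is irreducible and symmetric has the single block $(p,1)$, with multiplicity determined by the dimension. The theorem of the introduction therefore follows from Proposition 2.2.2 and Theorems 3.1.1 and 4.1.1.

## § 5. Examples

### 5.1. The possible degrees

Let $k$ be infinite, and let $K/F$ be as in 1.1, with involution $u\mapsto\bar u$. The $2n$ conjugates of $u/\bar u$ are distinct rational functions of $u\in K$. Hence $u/\bar u$ generates $K$ over $k$ for a suitable $u$, and its minimal polynomial is symmetric. So every such extension $K/F$ is of the form $K_p/F_p$.

**Proposition 5.1.1.** *Let $k$ be infinite and finitely generated. There is an exceptional polynomial of degree $m$ over $k$ if and only if $m\equiv2\pmod4$.*

**Proof.** The condition is necessary by Proposition 2.1.1, since $e$ is odd.

Let $m=2n$ with $n$ odd. The field $k$ is Hilbertian, so finite split embedding problems with abelian kernel are solvable over $k$ [FJ, §13.4 and §16.4]. Hence there is a Galois extension $K/k$ whose group is dihedral of order $2n$. Let $\tau$ be a reflection, and choose a generator $\alpha$ of $K$ with $\tau(\alpha)=\alpha^{-1}$.

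The only element that inverts $g(\alpha)$ is $g\tau g^{-1}$. As $n$ is odd, the centralizer of $\tau$ is $\{1,\tau\}$. So $g\tau g^{-1}$ determines the pair $\{g(\alpha),g\tau(\alpha)\}$, and the minimal polynomial of $\alpha$ is exceptional.

### 5.2. Polynomials over number fields

**Example 5.2.1.** Let $\ell$ be an odd prime, let $n$ be a power of $\ell$, and set $\ell^*=(-1)^{(\ell-1)/2}\ell$. Then
$$p=\frac{(X+1)^{2n}-\ell^*(X-1)^{2n}}{1-\ell^*}$$
is exceptional over $\mathbf Q$.

Indeed, $\gamma=(\alpha+1)/(\alpha-1)$ is a root of the Eisenstein polynomial $X^{2n}-\ell^*$, and inverting $\alpha$ amounts to changing the sign of $\gamma$. Suppose that $g$ changes the signs of $\gamma$ and $\zeta\gamma$, where $\zeta\neq\pm1$ is a $2n$-th root of unity. Then $g$ fixes $\zeta$, hence it fixes $\gamma^n=\pm\sqrt{\ell^*}\in\mathbf Q(\zeta)$. This contradicts $g(\gamma^n)=-\gamma^n$.

For $\ell=n=3$ we obtain
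$$X^6-3X^5+15X^4-10X^3+15X^2-3X+1 .$$

**Example 5.2.2.** Cyclotomic polynomials of degree $>2$ and Salem polynomials of degree $\ge6$ are not exceptional over $\mathbf Q$, since complex conjugation inverts at least two pairs of their roots. Salem polynomials of degree $4$ are excluded by Proposition 2.1.1. So if the characteristic polynomial of a rational isometry $t$ has a factor of one of these kinds, then $\mathcal C(t)$ is infinite.

**Example 5.2.3.** The Galois group of an exceptional polynomial need not be solvable. We use the exceptional action of degree $45$ of the Mathieu group $M_{10}$ (cf. [GMS]).

Let $L/k$ be a Galois extension of number fields with group $M_{10}$, and let $U$ be a Sylow $2$-subgroup, of order $16$. The $360$ elements outside the subgroup $A_6$ have order $4$ or $8$, so each of them fixes one of the $45$ cosets of $U$. Each coset is fixed by exactly $8$ of these elements. As $45\cdot8=360$, each element fixes exactly one coset.

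By Proposition 2.1.1 (iii), the extension $L^{U\cap A_6}/L^U$ is therefore defined by an exceptional polynomial of degree $90$.
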